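# Weighted Bonnet surfaces and the generic $\mathrm P_{\rm VI}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct real surfaces in $\mathbb H^3$, $\mathbb S^3$ and $\mathbb R^3$ which include the Bonnet surfaces and whose moving frame equations are a Lax pair of the sixth Painlevé equation with four independent parameters. They come from a weighted version of the Bonnet problem for isothermic surfaces in flat four-space, which we solve. Its two weights are two of the monodromy exponents. We also prove that, for nonclassical solutions, the variables of this Lax pair can be conformal coordinates of a surface in a three-dimensional space form only when two constraints on the exponents hold.

## I. Introduction

The sixth Painlevé equation $\mathrm P_{\rm VI}$,
$$
\begin{aligned}
\ddot u={}&\frac12\Big[\frac1u+\frac1{u-1}+\frac1{u-x}\Big]\dot u^2-\Big[\frac1x+\frac1{x-1}+\frac1{u-x}\Big]\dot u\\
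&+\frac{u(u-1)(u-x)}{2x^2(x-1)^2}\Big[\theta_\infty^2-\theta_0^2\frac{x}{u^2}+\theta_1^2\frac{x-1}{(u-1)^2}+(1-\theta_x^2)\frac{x(x-1)}{(u-x)^2}\Big],
\end{aligned}\tag{1}
$$
in which the dot is $d/dx$, is known to govern three families of surfaces in the space $\mathbb R^3(c)$ of constant curvature $-c^2$. These are the Bonnet surfaces [1–3], a class of surfaces with harmonic inverse mean curvature [4], and the self-similar isothermic surfaces of Conte and Grundland [5]. Each family imposes two constraints on the four exponents $\theta_j$. The problem of removing these constraints was raised in [5].

Conte [6] extended the moving frame of Bonnet surfaces to a Lax pair of the generic $\mathrm P_{\rm VI}$. He then identified this pair with the frame of a conformally parametrized surface, proposed in this way complex surfaces in $\mathbb R^3(c)$, $c\neq0$, and asked for their geometric characterization. We shall see that this identification uses a condition which is necessary but not sufficient, and that it has no solution for generic exponents. The later articles [7, 8] deal with the constrained Bonnet case.

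We obtain three results, all of them local.

1. We state and solve a Bonnet problem with two weights for isothermic surfaces in $\mathbb R^{3,1}$ and $\mathbb R^4$. Its solution is the generic $\mathrm P_{\rm VI}$, and its moving frame is the Lax pair of [6] (Theorems 1 and 2).
2. The parallel unit normals of these surfaces describe real surfaces in $\mathbb H^3$ and $\mathbb S^3$, with explicit fundamental forms and the same moving frame. There are also real surfaces in $\mathbb R^3$ with this frame. Each family contains the Bonnet surfaces and has four independent exponents (Theorem 3).
3. For every nonclassical solution of (1), we determine exactly when the conformal identification of [6] is possible (Theorem 4).

Conformal deformations preserving the ratio of the principal curvatures were considered in [9], and the isometric Bonnet problem in four dimensions in [10]. We have not found the weighted problem in the literature. Our solution adapts the method of Bonnet and Graustein [1, 11], and the spectral parameter is introduced as in Bobenko and Eitner [2].

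Section II recalls the equations of isothermic surfaces. Section III presents the weighted problem, and Section IV integrates it. Section V descends to three dimensions, and Section VI treats the conformal identification. The Appendix proves the converse part of Theorem 1.

## II. Isothermic surfaces in four dimensions

Let $F$ be a spacelike surface in $\mathbb R^{3,1}$ (the *Lorentzian case*) or a surface in $\mathbb R^4$ (the *Euclidean case*). It is *isothermic* [12] if its second fundamental form is diagonal in some conformal coordinate $w=w_++iw_-$. Its normal bundle is then flat, and we choose parallel null normals $n_1,n_2$ with $\langle n_1,n_2\rangle=2$.

These normals are real in the Lorentzian case and complex conjugate in the Euclidean case. The same *reality conditions* apply to the pairs $H_j,Q_j,k_j,h_j,g_j,p_j,q_j$ ($j=1,2$) introduced below, while $\upsilon$ and $v$ are always real. We write $j'=3-j$.

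The fundamental forms and principal curvatures are
$$
\mathrm I=e^\upsilon|dw|^2,\qquad -\langle dF,dn_j\rangle=Q_j(dw^2+d\bar w^2)+H_je^\upsilon|dw|^2,\qquad \kappa_j^\pm=H_j\pm2Q_je^{-\upsilon}.
$$
The Gauss–Codazzi equations read
$$
\upsilon_{w\bar w}+\tfrac12H_1H_2e^\upsilon-2Q_1Q_2e^{-\upsilon}=0,\qquad
Q_{j,\bar w}=\tfrac12e^\upsilon H_{j,w},\qquad Q_{j,w}=\tfrac12e^\upsilon H_{j,\bar w}.\tag{2}
$$

To represent the moving frame by second order matrices, put
$$
\mathbb A=\begin{pmatrix}\omega_0&-\omega_2\\ \omega_1&-\omega_0\end{pmatrix},\qquad
\begin{aligned}
\omega_0&=\tfrac14(\upsilon_w\,dw-\upsilon_{\bar w}\,d\bar w),\\
\omega_1&=\tfrac12H_1e^{\upsilon/2}dw+Q_1e^{-\upsilon/2}d\bar w,\\
\omega_2&=Q_2e^{-\upsilon/2}dw+\tfrac12H_2e^{\upsilon/2}d\bar w.
\end{aligned}\tag{3}
$$
Let $\hat{\mathbb A}$ be the same form with $(H_1,Q_1)$ and $(H_2,Q_2)$ exchanged. Equations (2) are the integrability conditions of $d\Phi=\mathbb A\Phi$ and $d\hat\Phi=\hat{\mathbb A}\hat\Phi$ in $SL(2,\mathbb C)$.

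Equip the $2\times2$ matrices with the quadratic form $-\det$. The surface and its normals are then
$$
dF=e^{\upsilon/2}\hat\Phi^{-1}\begin{pmatrix}0&d\bar w\\ dw&0\end{pmatrix}\Phi,\qquad
n_1=\hat\Phi^{-1}\begin{pmatrix}0&0\\0&-2\end{pmatrix}\Phi,\qquad
n_2=\hat\Phi^{-1}\begin{pmatrix}2&0\\0&0\end{pmatrix}\Phi.\tag{4}
$$
Indeed, differentiation shows that the first expression is closed and that
$$
\partial_\pm n_j=-\kappa_j^\pm\,\partial_\pm F,\qquad \partial_\pm=\partial/\partial w_\pm .\tag{5}
$$
In the Lorentzian case we take $\hat\Phi^{-1}=\Phi^*$, and $\mathbb R^{3,1}$ is the space of Hermitian matrices. In the Euclidean case we take $\Phi,\hat\Phi\in SU(2)$, and $\mathbb R^4=i\,\mathbb R\cdot SU(2)$.

## III. The weighted Bonnet problem

**Problem.** Fix two constants $k_1,k_2$. Find all pairs $F,\tilde F$ of isothermic immersions of one Riemann surface such that
$$
\tilde{\mathrm I}=r^{k_1+k_2}\,\mathrm I,\qquad \tilde\kappa_j^\pm=r^{-k_j}\kappa_j^\pm,\qquad r=\Big|\frac{dw}{d\tilde w}\Big|^2,\tag{6}
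$$
and such that $dw/d\tilde w$ is not a real constant.

The last condition says that the principal directions are rotated. We call $\tilde F$ a *mate* of $F$ of weights $(k_1,k_2)$. For zero weights, (6) is the requirement of Bonnet that the metric and the principal curvatures be conserved.

**Solution.** Let $S(z)$ be $\sinh z$, $\sin z$ or $z$, and let $C$ be its derivative. On a domain where $S(z+\bar z)>0$, set
$$
s=z+\bar z,\qquad D=\frac1{S(s)^2},\qquad Y=aS(z)+ibC(z),\qquad \lambda=\frac{S(s)}{|Y|^2},
$$
with $(a,b)\in\mathbb R^2\setminus\{0\}$. Consider the data
$$
dw=\frac{dz}{Y},\qquad e^\upsilon=|Y|^2\lambda^{-k_1-k_2}e^{v(s)},\qquad H_j=\lambda^{k_j}h_j(s),\qquad Q_j=\lambda^{-1-k_{j'}}g_j(s),\tag{7}
$$
and the ordinary differential equations ($'=d/ds$)
$$
h_j'=2(k_{j'}+1)De^{-v}g_j,\qquad g_j'=-\tfrac12k_je^vh_j,\tag{8}
$$
$$
v''+(k_1+k_2)D+\tfrac12h_1h_2e^v-2Dg_1g_2e^{-v}=0.\tag{9}
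$$

**Theorem 1.** *(a) For each solution of (8)–(9) and each $Y$, the data (7) define an isothermic surface $F_Y$. If $Y$ and $\tilde Y$ are not proportional, then $F_{\tilde Y}$ is a mate of $F_Y$ of weights $(k_1,k_2)$.*

*(b) Conversely, let $F$ satisfy $H_1H_2Q_1Q_2\ne0$ and have a mate of weights $(k_1,k_2)\neq(0,0),(-1,-1)$. Then either the $H_j$ and $Q_j$ are constant, or $F$ is one of the $F_Y$ near each point of a dense open set.*

The first alternative in (b) is the analogue of constant mean curvature. Part (b) is proved in the Appendix, which also discusses the two excluded weights.

*Proof of (a).* The addition formulae give $Y_zS(s)-YC(s)=\bar Y$. In particular $Y$ does not vanish. With
$$
E=\frac{\bar Y}{YS(s)},\qquad \bar E=\frac{Y}{\bar YS(s)},
$$
this identity yields
$$
(\log\lambda)_z=-E,\qquad(\log\lambda)_{\bar z}=-\bar E,\qquad E\bar E=E_{\bar z}=\bar E_z=D.\tag{10}
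$$
Since $\partial_w=Y\partial_z$, we find
$$
Q_{j,\bar w}-\tfrac12e^\upsilon H_{j,w}
=\lambda^{-1-k_{j'}}\Big[\bar Y\big(g_j'+\tfrac12k_je^vh_j\big)-\tfrac12YS(s)e^v\big(h_j'-2(k_{j'}+1)De^{-v}g_j\big)\Big].
$$
The other Codazzi equation gives the same expression with $Y$ and $\bar Y$ exchanged. The left side of the Gauss equation is $|Y|^2$ times that of (9). Hence (2) holds.

For two functions $Y,\tilde Y$ we have $dw/d\tilde w=\tilde Y/Y$ and $r=\lambda/\tilde\lambda$. Moreover,
$$
\mathrm I=\lambda^{-k_1-k_2}e^v|dz|^2,\qquad \kappa_j^\pm=\lambda^{k_j}\big(h_j\pm2g_je^{-v}/S(s)\big),
$$
which proves (6). ∎

*Remark.* The three known families correspond to equal weights $k_1=k_2=k$.

- For $k=0$ and $g_1=g_2$, the difference $h_1-h_2=2c$ is constant, and (8)–(9) reduce to the third order equation of Bonnet in $\mathbb R^3(c)$.
- For $k=-1$, $h_1=h_2$ and $g_1=g_2$, the surface lies in $\mathbb R^3$ and $1/H$ is harmonic. These are the isothermic members of the class in [4].
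- For arbitrary $k$, with $h_1=h_2$, $g_1=g_2$, $S=\sin$ and $Y=ie^{-iz}$, the data (7) are homogeneous in $w$. This is the reduction of [5], whose parameter is $g=-1-2k$.

## IV. From the moving frame to the generic $\mathrm P_{\rm VI}$

In the variables
$$
\beta=\tfrac12v',\qquad p_j=\tfrac12h_je^{v/2},\qquad q_j=g_je^{-v/2},
$$
equations (8)–(9) become
$$
\begin{gathered}
p_j'=\beta p_j+(k_{j'}+1)Dq_j,\qquad q_j'=-\beta q_j-k_jp_j,\\
\beta'=Dq_1q_2-p_1p_2-\tfrac12(k_1+k_2)D.
\end{gathered}\tag{11}
$$
The substitution $(s,\beta,p_j)\to(is,-i\beta,-ip_j)$ maps the system with $S=\sin$ to the one with $S=\sinh$. The case $S(z)=z$ is a confluent limit, which we do not pursue. From now on, $S=\sinh$ and $Y=\sinh z$.

**First step: the gauge.** Put $\delta=(k_1-k_2)/2$. By (7),
$$
\tfrac12H_1e^{\upsilon/2}=|Y|\lambda^\delta p_1,\qquad Q_1e^{-\upsilon/2}=|Y|\lambda^\delta\frac{q_1}{\sinh s},\tag{12}
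$$
and the same holds for the index 2 with $-\delta$ in place of $\delta$.

Let $\Psi=\operatorname{diag}(G,G^{-1})\Phi$, where $G^2=\lambda^\delta|Y|/Y$. Using (10), we obtain $d\Psi=(\mathbb U\,dz+\mathbb V\,d\bar z)\Psi$, with
$$
\mathbb U=\begin{pmatrix}\frac12(\beta+k_2E)&-q_2E\\ p_1&-\frac12(\beta+k_2E)\end{pmatrix},\qquad
\mathbb V=\begin{pmatrix}-\frac12(\beta+k_1\bar E)&-p_2\\ q_1\bar E&\frac12(\beta+k_1\bar E)\end{pmatrix}.\tag{13}
$$

**Second step: the spectral parameter.** Define
$$
x=\frac1{1-e^{2s}},\qquad t=\frac1{1-e^{2z}},\qquad X=x(x-1),\qquad u=x-\frac{p_2}{2q_2}.\tag{14}
$$
The range $s>0$ corresponds to $x<0$, and
$$
ds=\frac{dx}{2X},\qquad dz=\frac{dt}{2t(t-1)},\qquad D=4X,\qquad E=-2(t-x),\qquad\bar E=-\frac{2X}{t-x}.
$$
Thus $d\Psi=(L\,dx+M\,dt)\Psi$, where $L=\mathbb V/(2X)$ and
$$
M=\frac1{2t(t-1)}\begin{pmatrix}\mu&2q_2(t-u)\\ p_1+\dfrac{2Xq_1}{t-x}&-\mu\end{pmatrix},\qquad
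\mu=\beta-k_2(t-x)-\frac{k_1X}{t-x}.\tag{15}
$$

This system is Fuchsian, with singular points $t=\infty,x,0,1$. The values of $-4\det$ on its residues are respectively $k_2^2$, $k_1^2$ and
$$
\theta_0^2=b_0^2-2uN_0,\qquad\theta_1^2=b_1^2-2(u-1)N_1,\tag{16}
$$
where
$$
\begin{aligned}
b_0&=\beta+k_2x+k_1(x-1),& N_0&=q_2\big(p_1-2(x-1)q_1\big),\\
b_1&=b_0+k_1-k_2,& N_1&=q_2(p_1-2xq_1).
\end{aligned}
$$
Since $L$ is regular at $t=0,1$, the zero-curvature condition makes these two residues evolve by conjugation. Therefore $\theta_0^2$ and $\theta_1^2$ are first integrals of (11).

**Third step: the integration.**

**Theorem 2.** *Where $q_2u(u-1)(u-x)\ne0$, the system (11) is equivalent to equation (1), with*
$$
\theta_\infty=k_2,\qquad\theta_x=k_1+1,\qquad\theta_0^2,\ \theta_1^2\ \text{arbitrary},
$$
*together with the quadrature $2X\dot q_2/q_2=2k_2(u-x)-\beta$.*

*Proof.* The change of variables $(\beta,p_1,p_2,q_1,q_2)\mapsto(u,b_0,\theta_0^2,\theta_1^2,q_2)$ is invertible. Indeed, (16) determines $N_0$ and $N_1$, and then
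$$
p_2=-2(u-x)q_2,\qquad p_1q_2=xN_0-(x-1)N_1,\qquad q_1q_2=\tfrac12(N_0-N_1).\tag{17}
$$
From (11) we get
$$
\Big(\frac{p_2}{q_2}\Big)'=2\beta\frac{p_2}{q_2}+(k_1+1)D+k_2\Big(\frac{p_2}{q_2}\Big)^2,\qquad b_0'=Dq_1q_2-p_1p_2 .
$$
In the new variables, (11) therefore consists of the constancy of $\theta_0^2,\theta_1^2$, the stated quadrature, and the following system, in which $\Delta=u-x$:
$$
\begin{aligned}
X\dot u&=\Delta b_0-u\big(k_1(x-1)+k_2\Delta\big)=\Delta b_1-(u-1)(k_1x+k_2\Delta),\\
2X\dot b_0&=\frac{x(u-1)}{u}(b_0^2-\theta_0^2)-\frac{(x-1)u}{u-1}(b_1^2-\theta_1^2).
\end{aligned}\tag{18}
$$

Differentiate the first line, substitute the second, and eliminate $b_0,b_1$ with the first. In the resulting expression for $X\ddot u$, the coefficients of $\dot u^2$ and $\dot u$ are
$$
\frac X2\Big(\frac1u+\frac1{u-1}+\frac1\Delta\Big),\qquad -(2x-1)-\frac X\Delta .
$$
Because $x(k_1(x-1)+k_2\Delta)^2-(x-1)(k_1x+k_2\Delta)^2=k_2^2\Delta^2-k_1^2X$, the remaining term is
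$$
\frac{u(u-1)\Delta}{2X}\Big[k_2^2-\theta_0^2\frac x{u^2}+\theta_1^2\frac{x-1}{(u-1)^2}-(k_1^2+2k_1)\frac X{\Delta^2}\Big].
$$
This is (1). Conversely, given a solution of (1), the first line of (18) defines $b_0$, and the same computation gives the second line. ∎

*Remark 1.* In the diagonal gauge which sets $q_2=1$, the pair $(L,M)$ is the first canonical form of [6], with $a=\theta_\infty$ and $\Theta_x=k_1$ in the notation of that article.

*Remark 2.* By (12) and (14), the Painlevé function is determined by the ratio of two principal curvatures:
$$
u=x-\sqrt{x(x-1)}\;\frac{\kappa_2^++\kappa_2^-}{\kappa_2^+-\kappa_2^-}.
$$

## V. Generalized Bonnet surfaces in three dimensions

By (4), with $\sigma_3=\operatorname{diag}(1,-1)$, two parallel normal fields of $F$ are
$$
f=\tfrac12(n_2-n_1)=\hat\Phi^{-1}\Phi,\qquad \nu=\tfrac12(n_1+n_2)=\hat\Phi^{-1}\sigma_3\Phi.\tag{19}
$$
The map $f$ takes its values in $\mathbb H^3$ in the Lorentzian case and in $SU(2)=\mathbb S^3$ in the Euclidean case. We call it a *generalized Bonnet surface*. Geometrically, it is the image of a parallel unit normal of a solution $F_Y$ of the weighted Bonnet problem.

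By (12), the quantities $a_j^\pm=\frac12e^{\upsilon/2}\kappa_j^\pm$ are
$$
a_1^\pm=|\sinh z|\,\lambda^{\delta}\Big(p_1\pm\frac{q_1}{\sinh s}\Big),\qquad
a_2^\pm=|\sinh z|\,\lambda^{-\delta}\Big(p_2\pm\frac{q_2}{\sinh s}\Big).
$$
Formulae (16)–(18) express them through $u$, $\dot u$ and the single quadrature $q_2$.

**Theorem 3.** *In each of the following cases there are real immersed surfaces whose moving frame equations are, up to a diagonal gauge, the Lax pair $(L,M)$ of $u$.*

*(a) In $\mathbb H^3$, for arbitrary real $\theta_\infty,\theta_x,\theta_0^2,\theta_1^2$ and every real solution $u$ of (1) on an interval of $x<0$, other than $x\pm\sqrt{x(x-1)}$. In the coordinate $w=\log\tanh(z/2)$, the fundamental forms are*
$$
\mathrm I_f=\sum_\pm(a_1^\pm-a_2^\pm)^2dw_\pm^2,\qquad
\mathrm{II}_f=\sum_\pm\big((a_1^\pm)^2-(a_2^\pm)^2\big)dw_\pm^2.\tag{20}
$$

*(b) In $\mathbb S^3$, for arbitrary complex $\theta_\infty,\theta_0^2$, with $\theta_x=\overline{\theta_\infty}+1$ and $\theta_1^2=\overline{\theta_0^2}$, and for a family of solutions $u$ with two real parameters. The fundamental forms are $-\mathrm I_f$ and $-i\,\mathrm{II}_f$.*

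*(c) In $\mathbb R^3$, for the same exponents and solutions as in (b).*

*Each construction gives back the Bonnet surfaces when the weights vanish.*

*Proof.* (a) Theorem 2 turns $u$ into a real solution of (11), and Theorem 1 gives $F$ in $\mathbb R^{3,1}$. By (5),
$$
\partial_\pm f=(a_1^\pm-a_2^\pm)e^{-\upsilon/2}\partial_\pm F,\qquad
\partial_\pm\nu=-(a_1^\pm+a_2^\pm)e^{-\upsilon/2}\partial_\pm F.
$$
So $f$ has unit normal $\nu$, has the fundamental forms (20), and shares its orthonormal frame with $F$.

It remains to make $f$ an immersion, that is, to ensure $a_1^\pm\ne a_2^\pm$. At a point where $(u-x)^2\neq X$, both $a_2^\pm$ are nonzero. Multiplying $q_2$ by a constant $\gamma$ divides $a_1^\pm/a_2^\pm$ by $\gamma^2$. Hence all but finitely many real $\gamma$ give an immersion near that point.

(b) The system (11) preserves the Euclidean reality conditions. Under them, (16) becomes
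$$
\theta_0^2=b_0^2+4|q_2|^2u(\bar u-1),\qquad\theta_1^2=\overline{\theta_0^2}.
$$
Given $\theta_0^2$, choose at an initial point any real $\beta$ with $b_0^2\ne\theta_0^2$. Then choose $u$ on the arc
$$
\arg\frac{u}{u-1}=\arg(\theta_0^2-b_0^2),
$$
avoiding the finitely many points where $u=x$ or $|u-x|^2=X$. These two real choices determine $|q_2|$. The argument of (a) now applies, with $|\gamma|=1$, the metric $\det$ on $SU(2)$, and the unit normal $i\nu$.

(c) We use a formula of Sym's type [13]. Identify $\mathbb R^3$ with the traceless Hermitian matrices. Include the solution of (b) in a family of Euclidean solutions depending on a real parameter $\tau$, and evaluate at $\tau=0$
$$
n=\Phi^{-1}\sigma_3\Phi,\qquad R=i\Phi^{-1}\partial_\tau\Phi+\Phi^{-1}Z\Phi,\qquad Z=\begin{pmatrix}0&\zeta\\ \bar\zeta&0\end{pmatrix}.
$$
Then
$$
dR=\Phi^{-1}\big(i\partial_\tau\mathbb A+dZ+[Z,\mathbb A]\big)\Phi .
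$$
This is orthogonal to $n$ exactly when $2\operatorname{Re}(\zeta\omega_1)=-i\partial_\tau\omega_0$, an equation between real one-forms.

The condition $|u-x|^2\ne X$ means that $\omega_1\wedge\bar\omega_1\ne0$. So $\zeta$ is uniquely determined, and $n$ is an immersion. After adding a suitable constant multiple of $n$, the map $R$ is an immersion with normal $n$, and $\Phi$ is its moving frame.

Finally, take $k_1=k_2=0$, $g_1=g_2$ and $h_{1,2}=h\pm c$. If $c\ne0$, then $df=c\,dF$, so $f$ is the Bonnet surface. For $\mathbb R^3$, take $c=i\tau$. The equations for $h$ and $v$ contain only $\tau^2$, so with fixed initial data we get $Z=0$ and $dR=-\frac12dF$. ∎

*Remark 1.* If $z,\bar z$ are independent complex variables, the proof of (a) needs no reality condition. Formulae (19)–(20) then give analytic surfaces in the complex space form $SL(2,\mathbb C)$ for arbitrary complex exponents and every solution $u\ne x\pm\sqrt{x(x-1)}$.

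*Remark 2.* In $\mathbb R^3$ the frame depends only on the Gauss map, so the surfaces in (c) are less rigidly determined than those in (a) and (b). Another family in $\mathbb R^3$ inherits the characterization of Theorem 1 directly. A point of $\mathbb R^{3,1}$ represents an oriented sphere, so $F$ is an isothermic sphere congruence, and its envelopes are $\Omega$-surfaces in the sense of Demoulin [14].

## VI. The obstruction in conformal coordinates

The metric (20) is in general not conformal to $|dz|^2$. We now show that conformality cannot be imposed. In this section $z,\bar z$ are independent complex variables, and $p_1p_2\not\equiv0$.

The frame of a conformally parametrized surface in $\mathbb R^3(c)$ is (3), with
$$
(w,H_1,H_2,Q_1,Q_2)=(z,H+c,H-c,\bar Q,Q).
$$
A *conformal realization* of (13) is a diagonal gauge transformation which maps it to such a frame.

The three quantities
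$$
(\log\mathbb V_{12})_z-2\mathbb U_{11},\qquad(\log\mathbb U_{21})_{\bar z}+2\mathbb V_{11},\qquad\mathbb U_{21}\mathbb V_{12}
$$
are invariant under diagonal gauge transformations. A realization therefore requires a solution, with $H^2\not\equiv c^2$, of
$$
H_z=(H-c)\mathcal A,\qquad H_{\bar z}=(H+c)\mathcal B,\tag{21}
$$
where
$$
\mathcal A=B_2-k_2E,\qquad\mathcal B=B_1-k_1\bar E,\qquad B_j=\frac{h_j'}{h_j}=(k_{j'}+1)D\frac{q_j}{p_j}.
$$
Such a solution also suffices. One sets $e^\upsilon=4p_1p_2/(H^2-c^2)$ and chooses the gauge which matches $\mathbb U_{21}$. The invariants then match $\mathbb V_{12},\mathbb U_{11},\mathbb V_{11}$, and the remaining entries define $Q,\bar Q$.

With $\alpha_j(s)=B_j'-k_jD$, cross-differentiation of (21) gives the necessary condition
$$
(\alpha_1-\alpha_2)H=c\,(2\mathcal A\mathcal B-\alpha_1-\alpha_2).\tag{22}
$$
Call $u$ *nonclassical* if $u$ and $\dot u$ are algebraically independent over $\mathbb C(x)$.

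**Theorem 4.** *(a) If $\alpha_1\not\equiv\alpha_2$ and a conformal realization exists, then $\theta_\infty$ and $\theta_x$ are integers.*

*(b) For a nonclassical $u$, a conformal realization exists for some $c$ if and only if $\theta_x=\theta_\infty+1$ and either $\theta_\infty\in\{0,-1\}$ or $\theta_0^2=\theta_1^2$.*

*Proof.* (a) By (22), $H$ is rational in $t$. It is therefore meromorphic in $(z,s)$, for all $z$ and for $s$ in a small disc. Now $E=\coth z-\coth s$ and $\bar E=\coth\bar z-\coth s$. By (21), the order of $H-c$ along $z=0$ is $-k_2$, and the order of $H+c$ along $\bar z=0$ is $-k_1$. Both must be integers.

(b) The functions $x,u,b_0$ are algebraically independent, and (16)–(17) show that $p_1,q_1\not\equiv0$.

*First step. If $B_1-B_2\in\mathbb C(x)$, the stated conditions hold.* We have
$$
B_2=-\frac{2(k_1+1)X}{u-x},\qquad B_1=2(k_2+1)X\,\frac{N_0-N_1}{xN_0-(x-1)N_1}.\tag{23}
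$$
If $k_2=-1$, then $B_1=0$ and $B_2\in\mathbb C(x)$, so $k_1=-1$. Otherwise $B_1$ must be independent of $b_0$, and so must
$$
\frac{N_0}{N_1}=\frac{u-1}{u}\,\frac{b_0^2-\theta_0^2}{(b_0+k_1-k_2)^2-\theta_1^2}.
$$
This forces $k_1=k_2$ and $\theta_0^2=\theta_1^2$.

*Second step: necessity.* If $\alpha_1\equiv\alpha_2$, then $B_1-B_2=(k_2-k_1)\coth s+\text{const}$. This belongs to $\mathbb C(x)$, and the first step applies. If $H$ is independent of $t$, then (21) gives $k_1=k_2=0$.

In the remaining case, $H$ is a nonconstant rational function of $t$, and $k_1,k_2$ are integers by (a). Integrating (21) with the help of (10), we get
$$
H+c=\varphi_1(z)\lambda^{k_1}h_1(s),\qquad H-c=\varphi_2(\bar z)\lambda^{k_2}h_2(s),\qquad\lambda=\coth z+\coth\bar z.
$$
For fixed $s$, the quantities $t$, $\coth z$ and $\coth\bar z$ are homographic functions of each other. Hence $\varphi_1$ is rational in $\coth z$, and $\varphi_2$ is rational in $\coth\bar z$.

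It follows that $H+c=h_1R_1$ and $H-c=h_2R_2$ with $R_j\in\mathbb C(x,t)$. Differentiating at fixed $x$ gives $h_1\partial_tR_1=h_2\partial_tR_2\not\equiv0$. So $h_1/h_2\in\mathbb C(x)$, whence $B_1-B_2\in\mathbb C(x)$, and the first step applies again.

*Third step: sufficiency.* Let $k_1=k_2=k$. If $k=-1$ or $\theta_0^2=\theta_1^2$, then (23) gives $B_1=B_2$, and $H=\lambda^kh_1$ solves (21) with $c=0$. If $k=0$, a constant diagonal gauge makes the nonzero constants $g_1,g_2$ equal. Then $c=(h_1-h_2)/2$ is constant, and $H=(h_1+h_2)/2$ solves (21). ∎

*Remark.* The generic solution (A) of [6, Sec. VI] is the function $H$ defined by (22), which is rational in $t$. By Theorem 4(a), it does not satisfy (21) when $\theta_x\notin\mathbb Z$. This remains true for the other values of the constant $a$ in the Lax pair of [6], because the residue of $\mathcal B$ at $\bar z=0$ is still $-k_1$ modulo an integer. The Bonnet case and the nongeneric cases (B) and (C) of [6] are the three cases of Theorem 4(b).

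## VII. Conclusion

The two exponents missing from Bonnet surfaces are the two weights in (6). The Lax pair of the generic $\mathrm P_{\rm VI}$ is the frame of a conformally parametrized surface in four dimensions. It is also the frame of real surfaces in three dimensions, where its variables are in general no longer conformal.

We have not studied the global behaviour of these surfaces, nor the wider problem in which the powers of $r$ in (6) are replaced by exponentials of arbitrary harmonic functions.

## Appendix: Solution of the weighted Bonnet problem

We prove Theorem 1(b). Let $y(w)=dw/d\tilde w$ and $\lambda=2\operatorname{Im}y$. Since $y$ is holomorphic and is not a real constant, $\lambda\neq0$ on a dense open set. Changing the sign of $\tilde w$ if necessary, we assume $\lambda>0$.

**First step: the Codazzi equations of the mate.** Conditions (6) read
$$
e^{\tilde\upsilon}=r^{k_1+k_2+1}e^\upsilon,\qquad\tilde H_j=r^{-k_j}H_j,\qquad\tilde Q_j=r^{k_{j'}+1}Q_j,\qquad r=|y|^2.
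$$
Insert them in the Codazzi equations of $\tilde F$, with $\partial_{\tilde w}=y\partial_w$, and use those of $F$. This gives
$$
\begin{aligned}
i\lambda Q_{j,\bar w}=\tfrac i2\lambda e^\upsilon H_{j,w}&=(k_{j'}+1)\bar y_{\bar w}Q_j+\tfrac12k_jy_we^\upsilon H_j,\\
-i\lambda Q_{j,w}=-\tfrac i2\lambda e^\upsilon H_{j,\bar w}&=(k_{j'}+1)y_wQ_j+\tfrac12k_j\bar y_{\bar w}e^\upsilon H_j.
\end{aligned}\tag{A1}
$$
If $y$ is constant, so are the $H_j$ and $Q_j$, which is the first alternative. Otherwise we work where $y_w\ne0$.

**Second step: reduction to one variable.** Define
$$
dz=\frac{dw}{iy_w},\qquad s=z+\bar z,\qquad D=\frac{|y_w|^4}{\lambda^2},
$$
$$
h_j=\lambda^{-k_j}H_j,\qquad g_j=\lambda^{1+k_{j'}}Q_j,\qquad e^v=|y_w|^2\lambda^{k_1+k_2}e^\upsilon.
$$
Since $\lambda_w=-iy_w$, equations (A1) become
$$
dh_j=2(k_{j'}+1)De^{-v}g_j\,ds,\qquad dg_j=-\tfrac12k_je^vh_j\,ds.\tag{A2}
$$
Thus the nonvanishing functions $h_j,g_j$ depend only on $s$. Some $k_j$ differs from $0$, so $v$ depends only on $s$. Some $k_j$ differs from $-1$, so the same is true of $De^{-v}$, and hence of $D$.

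**Third step: the normal form.** The metric $D|dz|^2=|dy|^2/(2\operatorname{Im}y)^2$ is pulled back from the Poincaré half-plane. Therefore $(\log D)_{z\bar z}=2D$. As $D$ depends only on $s$, the function $S=D^{-1/2}$ satisfies $SS''=S'^2-1$. Hence
$$
S''=\varepsilon S,\qquad S'^2=1+\varepsilon S^2
$$
for a real constant $\varepsilon$.

Multiplying $w$ and $\tilde w$ by the same real or purely imaginary constant preserves (6) and multiplies $z$ by the square of that constant. Together with a translation of $z$, this normalizes $S(s)$ to $\sinh s$, $\sin s$ or $s$.

The function $y_0=iC(z)/S(z)$ pulls back the Poincaré metric to the same $D|dz|^2$. Consequently
$$
y=\frac{a_*y_0+b_*}{by_0+a},\qquad a_*a-b_*b=1,
$$
with real coefficients. Putting $Y=aS(z)+ibC(z)$, we obtain
$$
\lambda=\frac{S(s)}{|Y|^2},\qquad y_z=-\frac i{Y^2},\qquad\Big(\frac{dw}{dz}\Big)^2=iy_z=\frac1{Y^2}.
$$
After a possible change of sign of $Y$, the data of $F$ have the form (7). Equations (A2) are (8), and the Gauss equation is (9). ∎

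*Remark.* For the two excluded weights, one also uses the Gauss equation in the second step. There it reads as (9), with $v_{z\bar z}$ in place of $v''$.

For weights $(0,0)$, the function $\phi=De^{-v}$ depends only on $s$, and
$$
D\Big(2+\frac{h_1h_2}{2\phi}\Big)=(\log\phi)''+2\phi g_1g_2 .
$$
For weights $(-1,-1)$, the function $v$ depends only on $s$, and
$$
2D(1+g_1g_2e^{-v})=v''+\tfrac12h_1h_2e^v .
$$
The conclusion of Theorem 1(b) therefore persists wherever the coefficient of $D$ is nonzero, which is always so in $\mathbb R^4$. For zero weights, the vanishing of this coefficient is the exceptional "type 3" of Bonnet [6, Appendix B].
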